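# The exact complexity of two-variable logic with ultimately periodic counting, and of the relational syllogistic with small numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pratt-Hartmann proved that satisfiability and finite satisfiability are NEXPTIME-complete for every logic between the numerically definite relational syllogistic $\mathcal N^2$ and the two-variable counting logic $\mathcal C^2$. We extend this theorem from $\mathcal C^2$ to two-variable logic with all ultimately periodic quantifiers and global linear comparisons of cardinalities. The best previous upper bound, even without comparisons, was 2NEXPTIME. We also settle whether his lower bound survives unary coding: $\mathcal N^2$ is then EXPTIME-complete. It remains so when all numbers are at most 2, and is NP-complete when they are at most 1.

## 1. Introduction

### The logics

Put $\mathbb N_\infty=\mathbb N\cup\{\infty\}$, with the usual arithmetic and $0\cdot\infty=0$. Every infinite set has size $\infty$. A congruence always asserts that both sides are finite. "Countable" includes finite. Numbers are written in binary unless stated otherwise.

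The sentences of $\mathcal N^2$ are
$$\exists_{\bowtie c}x\,(p(x)\wedge\pm q(x)),\qquad \exists_{\bowtie c}x\,\bigl(p(x)\wedge\exists_{\bowtie' d}y\,(q(y)\wedge r(x,y))\bigr),$$
where $\bowtie,\bowtie'\in\{\le,\ge\}$. We call $p,q$ *nouns* and $r$ a *verb*. An input to the satisfiability problem is a finite set of sentences.

The logic $\mathrm{FO}^2_{\rm Pres}$ of [3] has two variables, equality, unary and binary predicates, Boolean connectives, and quantifiers $\exists^S$, meaning "the number of witnesses lies in $S$". Here $S$ is a finite union of sets $\{a+ip:i\in\mathbb N\}$, with offset $a\ge0$ and period $p\ge0$, and possibly $\{\infty\}$. This logic contains $\mathcal C^2$. It also expresses "an even number of" and "finitely many", at any nesting depth.

Let $\mathcal U^2$ be its extension by *global comparisons*
$$c+\sum_i a_i\,\#x.\varphi_i(x)\ \le\ d+\sum_j b_j\,\#x.\psi_j(x).$$
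The coefficients are natural numbers, and the $\varphi_i,\psi_j$ are $\mathcal U^2$-formulas with no free variable other than $x$. Comparisons may occur as subformulas. They express, for example, "most artists are beekeepers".

### Previous results

The main theorem of [1] on relational logics states that satisfiability and finite satisfiability are NEXPTIME-complete for every logic between $\mathcal N^2$ and $\mathcal C^2$. Its upper bound comes from [2]. That paper leaves two matters open: the effect of adding further quantifiers to $\mathcal C^2$, and whether $\mathcal N^2$ is *strongly* NEXPTIME-complete, that is, hard under unary coding.

The best results on the first matter are as follows.

- Benedikt, Kostylev and Tan [3] proved both problems decidable for $\mathrm{FO}^2_{\rm Pres}$, in 2NEXPTIME. They left the exact complexity open.
- Finite satisfiability of $\mathcal C^2$ with global linear constraints is NEXPTIME-complete (Rudolph [4]; Benedikt, Lu and Tan [5]). The latter paper also allows global congruences, and gives exponential-size Presburger descriptions of the spectra of $\mathcal C^2$.
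- Unrestricted comparison of counts that depend on a free variable makes two-variable logic undecidable [7]. For a guarded logic with separate local and global comparisons, finite satisfiability is decidable, with no tight bound known [6].

### New results

**Theorem 1.** Satisfiability and finite satisfiability for $\mathcal U^2$ are in NEXPTIME. Hence both are NEXPTIME-complete for every logic between $\mathcal N^2$ and $\mathcal U^2$, and in particular for $\mathrm{FO}^2_{\rm Pres}$. Moreover, let $\varphi$ be a $\mathcal U^2$-sentence of length $n$.

1. If $\varphi$ has a finite model, it has one of size at most $2^{2^{O(n^2)}}$.
2. In time $2^{O(n^2)}$ one can compute an existential Presburger formula defining the possible tuples of sizes of the domain and the unary predicates in finite models of $\varphi$.

Let $\mathcal N^2_k$ be $\mathcal N^2$ with all numerical subscripts at most $k$.

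**Theorem 2.**

1. Satisfiability is EXPTIME-complete for $\mathcal N^2$ under unary coding, and for $\mathcal N^2_k$ for every $k\ge2$. Hardness holds with a single verb.
2. Satisfiability for $\mathcal N^2_1$ is NP-complete.

Thus $\mathcal N^2$ is strongly NEXPTIME-complete only if EXPTIME = NEXPTIME. Since $\mathcal N^2$ has the finite model property [1, Lemma 5], Theorem 2 also covers finite satisfiability. Its new parts are EXPTIME-hardness and membership in NP. The other two bounds follow directly from [8] and [1, 9].

### Method and credit

We turn a sentence into degree constraints on an edge-labelled complete graph, as in [3, 11]. The main step, Proposition 6, shows that once exponentially many vertices are set aside, a few simple necessary conditions on the remaining degrees are also sufficient. These conditions form an integer program of exponential size.

Several ingredients are standard. Exceptional vertices, or "kings", appear in [10]. Default edges between large classes and integer programming over $\mathbb N_\infty$ come from Pratt-Hartmann's work on $\mathcal C^2$ [2]. Edge switching is classical and is used for counting logics in [5]. The description of paths by flows follows [12].

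## 2. Degree systems

A *degree system* consists of:

- a finite set $\Pi$ of *types*;
- a finite set $E$ of *labels*, with a fixed-point-free involution $e\mapsto\bar e$, where each label has a *source* in $\Pi$ and the *target* of $e$ is the source of $\bar e$;
- a modulus $P\ge1$ and *counters* $E_1,\dots,E_\kappa\subseteq E$, where $\kappa\ge1$;
- for each type and each counter, a *requirement*, which is *exact* ("$=a$", with $a\in\mathbb N$), *modular* ("$\equiv a \pmod P$"), or *infinite* ("$=\infty$").

Let $L=|E|$, and let $K\ge1$ bound the sum of the exact values required by any one type. The *size* of the system is $|\Pi|+L+(K+P+1)^\kappa$.

A *profile* for a type $\pi$ is a map $d$ from the labels with source $\pi$ to $\mathbb N_\infty$. It is *valid* if its sum over each counter meets the requirement of $\pi$.

A *model* is a countable set of typed vertices with a label on every ordered pair $(u,v)$ of distinct vertices, subject to three conditions:

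- the source of this label is the type of $u$;
- if $(u,v)$ has label $e$, then $(v,u)$ has label $\bar e$;
- at each vertex $u$, the *$e$-degrees* $|\{v:(u,v)\text{ has label }e\}|$ form a valid profile.

A pair labelled $e$ is an *$e$-edge*. The *type counts* of a model are the numbers of vertices of each type.

It suffices to consider countable models of a sentence. Indeed, expand any model by predicates naming all subformulas, and take a countable elementary substructure. This preserves all counts in $\mathbb N_\infty$, and so, by induction, all truth values.

**Lemma 3.** Let $\varphi$ be a $\mathcal U^2$-sentence of length $n$, and let $g$ assign truth values to its comparisons. In time $2^{O(n^2)}$ one can construct a degree system of size $2^{O(n^2)}$, and a set $\Gamma$ of possibly negated linear inequalities on its type counts, with the following property. Every countable model of $\varphi$ agreeing with $g$ gives a model of the system satisfying $\Gamma$, and conversely. The domain is unchanged, and types determine the unary predicates.

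*Proof.* List the quantified subformulas as $\exists^{S_i}y\,\beta_i(x,y)$ for $1\le i\le m$, interchanging the variables where necessary. We may assume $m\ge1$. Let $H$ be one more than the largest offset, and let $P$ be the product of the non-zero periods.

The *status* of $c\in\mathbb N_\infty$ is its value if $c<H$ or $c=\infty$, and its residue modulo $P$ otherwise. It determines whether $c\in S_i$ and whether $c+1\in S_i$.

A type consists of truth values for the atoms $p(x)$ and $r(x,x)$, together with $m$ statuses. At a vertex $v$, the $i$th status is intended to be that of
$$c_i(v)=|\{w\ne v:\beta_i(v,w)\}|.$$
Given $g$, a type determines a truth value for every subformula under $x=y=v$, by recursion. For $\exists^{S_i}y\,\beta_i$, test $c_i(v)+1$ or $c_i(v)$ according as $\beta_i(v,v)$ is true or false. Keep only the types that make $\varphi$ true.

Two types, together with truth values for the atoms $r(x,y)$ and $r(y,x)$, likewise determine every subformula at a pair of distinct vertices. A label consists of these data, one extra bit, and two sets $M,M'\subseteq\{1,\dots,m\}$ of *marks*. We allow $i\in M$ only if $\beta_i$ holds from source to target, and $i\in M'$ only if it holds in the reverse direction. The involution exchanges the two ends and flips the bit.

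For each $i$ there are two counters: the labels for which $\beta_i$ holds from source to target, and the labels with $i\in M$.

- If the $i$th status is a value, the first counter must have that value and the second must be $0$.
- If the status is a residue, the first counter must have that residue and the second must be exactly $H$.

In the second case the marks certify that $c_i(v)\ge H$. Thus $\kappa=2m$, we can take $K=mH$, and the size is $2^{O(n^2)}$.

Each term $\#x.\psi$ becomes a sum of type counts. Let $\Gamma$ say that the domain is non-empty and that each comparison has the value given by $g$.

A model of $\varphi$ gives a model of the system: choose the bits arbitrarily and mark $H$ witnesses wherever required. Conversely, a model of the system satisfying $\Gamma$ defines a structure. By induction on subformulas, the computed truth values are the actual ones. ∎

Classify a label $e$ using the requirements of its source. It is *tight* if it belongs to an exact counter, and *loose* otherwise. It is *open* if every counter containing it is infinite. Open labels are loose.

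Call a change to an entry $d(e)$ *harmless* if either

- $e$ is loose and the old and new values are congruent modulo $P$, or
- $e$ is open and the value increases.

**Lemma 4.** In a valid profile, the tight entries sum to at most $K$, and only open entries can be infinite. Harmless changes preserve validity.

*Proof.* The first statement follows from the definitions. For the second, exact counters contain no loose labels, and modular counters contain no open labels. An infinite counter has an infinite entry, which stays infinite. ∎

## 3. Pre-models

Fix a degree system. We may assume $L\ge1$. Put
$$Q=2P,\qquad D=K+2Q\ \ (\ge5),\qquad T=50LD^2 .$$

Consider the following data:

- a countable set $V$ of typed vertices and a finite set $X\subseteq V$ of *kings*;
- labels, consistent with the types and the involution, on all pairs that meet $X$;
- for each $v\notin X$, a profile $d_v$ prescribing its degrees towards non-kings.

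A *class* is the set of all non-kings of one type, provided this set is non-empty. For classes $A,B$, let $E(A,B)$ be the set of labels from the type of $A$ to the type of $B$. Put $t_e=\sum_v d_v(e)$, summed over the non-kings whose type is the source of $e$.

These data form a *pre-model* if the following conditions hold. Here $A,B$ range over classes and may be equal.

**(P1)** Every king has a valid profile. For each $v\notin X$, the sum of $d_v$ and the degrees of $v$ towards kings is valid.

**(P2)** Every class has size at least $T$. For every $e$, we have $t_e=t_{\bar e}$, and $t_e$ is $0$ or at least $T$.

**(P3)** If $B$ is finite and $v\in A$, then $\sum_{e\in E(A,B)}d_v(e)\equiv|B\setminus\{v\}|\pmod Q$.

**(P4)** There is $e\in E(A,B)$ such that $e$ and $\bar e$ are loose and, if $B$ is infinite, $e$ is open.

**Proposition 5.** Every model gives a pre-model on the same typed set, with at most $T(|\Pi|+2L)$ kings.

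*Proof.* Start with $X=\emptyset$ and apply two rules for as long as possible.

- If a type has between $1$ and $T-1$ vertices outside $X$, add them to $X$.
- If a label occurs on between $1$ and $T-1$ ordered pairs outside $X$, add their endpoints to $X$.

Each type or label triggers a rule at most once, which gives the bound on $|X|$. Let $d_v$ record the actual degrees towards non-kings. Then (P1)–(P3) hold.

For (P4), suppose first that $B$ is infinite. Choose $K+1$ vertices of $A$. By Lemma 4, each sends only finitely many edges that are not open. So some $v\in B$ receives open edges from all of them. At most $K$ of the reverse labels are tight, so one of these edges has the required label.

If $A$ is infinite and $B$ is finite, apply this argument to $(B,A)$ and reverse the label.

If both are finite, $A\times B$ contains at least $|A||B|/2$ pairs of distinct vertices. At most $K(|A|+|B|)\le 2K|A||B|/T<|A||B|/2$ of them have a tight label in either direction. ∎

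## 4. Realising a pre-model

**Proposition 6.** Every pre-model gives a model on the same typed set.

*Proof.* Keep the labels on pairs that meet $X$. If $t_e>0$, then by (P2) both the source and the target of $e$ have classes. We can therefore treat each unordered pair of classes $A,B$ separately, including the case $A=B$.

Fix such a pair, and consider only labels in $F=E(A,B)\cup E(B,A)$. By Lemma 4, it suffices to label the pairs between $A$ and $B$ so that each degree is obtained from its prescribed value by finitely many harmless changes.

Regard $v$ as having $d_v(e)$ *stubs* of label $e$. An $e$-edge $(u,v)$ can use an $e$-stub at $u$ and an $\bar e$-stub at $v$. Call $e$ *finite* or *infinite* according as $t_e$ is. Call it *sparse* if it is finite and $t_e\le K\max(|A|,|B|)$. These properties are invariant under the involution.

**Step 1: spread the stubs.** For each finite label $e$ with source class $C$, we arrange that
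$$d_v(e)\le D+t_e/|C|\qquad(v\in C),\tag{1}$$
where $t_e/\infty=0$.

For tight $e$ this holds already. For loose $e$, remove packs of $Q$ stubs until every vertex has fewer than $Q$. Redistribute the $q\le t_e/Q$ packs so that each vertex receives at most $q/|C|+1$ of them. This is harmless, gives (1), and preserves $t_e$ and (P3).

**Step 2: realise the sparse labels exactly.** Process the sparse pairs $\{e,\bar e\}$ with $t_e>0$ in non-decreasing order of $t_e$, maintaining a finite simple graph.

Let $e\in E(A,B)$ be the current label, and put $t=t_e\ge T$. Match the $e$-stubs with the $\bar e$-stubs arbitrarily. This may create *bad* edges, meaning loops and parallel edges. Put
$$\alpha=D+t/|A|,\qquad \beta=D+t/|B|.$$
By (1) and the order of processing, vertices of $A$ have total degree at most $L\alpha$ in the current multigraph, and vertices of $B$ have total degree at most $L\beta$. Since $e$ is sparse, one of $\alpha,\beta$ is at most $D+K\le2D$. The other is at most $D+t/T\le2Dt/T$. Hence $\alpha\beta\le4D^2t/T$.

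Let $(u,v)$ be a bad $e$-edge, and write $N[\cdot]$ for closed neighbourhoods. The number of $e$-edges $(u',v')$ with $u'\in N[v]$ or $v'\in N[u]$ is at most
$$(L\beta+1)\alpha+(L\alpha+1)\beta\le4L\alpha\beta\le16LD^2t/T<t .$$
Choose an $e$-edge $(u',v')$ with neither property. Then $u',v'\notin\{u,v\}$. Replace these two edges by the $e$-edges $(u,v')$ and $(u',v)$. All degrees are preserved.

This switch increases the number of unordered pairs of distinct adjacent vertices. Deleting the bad edge loses no such pair, and deleting $(u',v')$ loses at most one. The pairs $\{u,v'\}$ and $\{u',v\}$ are new. They are distinct unless both deleted edges were loops, in which case nothing was lost.

So after finitely many switches no $e$-edge is bad. The earlier edges were not moved, and the graph is simple again.

It remains to label the other pairs. There are three cases.

**Step 3a: both classes are finite.** Let $G$ be the graph of pairs between $A$ and $B$ that are still unlabelled. Let $F_0$ consist of the $e\in F$ with both $e$ and $\bar e$ loose. It contains every non-sparse label, by Lemma 4. It also contains some $e_0\in E(A,B)$, by (P4).

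For $e\in F_0$, put $r_v(e)=0$ if $e$ is sparse and $r_v(e)=d_v(e)$ otherwise. Let $t'_e=\sum_vr_v(e)$, so that $t'_e=t'_{\bar e}$. It suffices to label $G$ from $F_0$ so that every $e$-degree in $G$ is congruent to $r_v(e)$ modulo $P$.

By (P3),
$$\deg_G(v)\equiv\sum_e r_v(e)\pmod{2P}.\tag{2}$$
Summing over $A\cup B$ and halving, we find that the number of edges of $G$ satisfies
$$|G|\equiv\sum_{\{e,\bar e\}\subseteq F_0}t'_e\pmod P.\tag{3}$$

*Reserving paths.* Order each class and split it into five consecutive blocks, each containing at least a sixth of the class. Call them $A_0,\dots,A_4$ and $B_0,\dots,B_4$, with indices modulo 5. If $A=B$, use the same blocks.

By (1), a vertex of $A$ meets at most
$$L(D+K+K|B|/T)\le3LD|B|/T\le|B|/24$$
sparse edges. The symmetric bound holds for vertices of $B$.

Let $a\in A_i$ be followed by $a'$ in the order. Neither vertex lies in $B_{i+2}$. They therefore have at least $|B|/6-2|B|/24=|B|/12\ge2LP$ common $G$-neighbours in that block.

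For each such pair $a,a'$ and each $e\in F_0\cap E(A,B)$ other than $e_0$, reserve $P$ paths $a,b,a'$ in $G$ with *centre* $b\in B_{i+2}$. Label $(a,b)$ by $e_0$ and $(a',b)$ by $e$. Each pair $a,a'$ needs at most $LP$ centres. Choose them distinct from one another and from the centres for the preceding pair.

If $A\ne B$, do the same with $A$ and $B$ exchanged and with $\bar e_0$ in place of $e_0$.

All reserved paths are edge-disjoint. Indeed, on a reserved edge, the block index of the centre minus that of the other endpoint is $1$ or $2$ modulo 5. So the edge determines which endpoint is the centre. Two paths sharing an edge would then have the same centre and a common end, which our choice excludes.

*Correcting the totals.* No edge between $A_0$ and $B_0$ is reserved, and $G$ has at least $|B|/12-1\ge LP$ such edges. For each $\{e,\bar e\}\subseteq F_0$ other than $\{e_0,\bar e_0\}$, label fewer than $P$ of them so that the number of $e$-edges in $G$ becomes congruent to $t'_e$ modulo $P$. Make all remaining edges of $G$ into $e_0$-edges, oriented arbitrarily if $A=B$. By (3), the number of $e_0$-edges is also correct modulo $P$.

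Thus, for every $e\in F_0$, the $e$-degrees in $G$ sum to $t'_e$ modulo $P$.

*Correcting the vertices.* Consider exchanging the two labels on a path $a,b,a'$ reserved for $e$. At $a$, the $e$-degree rises by one and the $e_0$-degree falls by one. The opposite happens at $a'$. No other degree changes, including at $b$.

Go through $A$ in order. At each vertex except the last, use the paths to its successor to correct its $e$-degree modulo $P$ for every $e\ne e_0$. The totals are preserved, so these degrees are then correct at the last vertex too. By (2), the $e_0$-degrees are correct as well.

If $A\ne B$, go through $B$ in the same way. This changes no degree in $A$.

**Step 3b: $A$ is finite and $B$ is infinite.** All finite labels are sparse and have been realised.

Let $e\in E(A,B)$ be infinite. Some vertex of $A$ has infinitely many $e$-stubs, so $e$ is open. By (P3), each $v\in B$ has only finitely many stubs towards $A$. Hence infinitely many vertices of $B$ have an $\bar e$-stub. If $\bar e$ is loose, replace each positive $d_v(\bar e)$ by its representative modulo $Q$ in $\{1,\dots,Q\}$. This is harmless and preserves (P3).

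Now every $v\in B$ has at most $LD\le|A|$ stubs towards $A$, counting those already used.

For each $u\in A$ and each infinite $e\in E(A,B)$, choose an infinite set $B_{u,e}$ of vertices that have an $\bar e$-stub and meet no sparse edge. There are finitely many pairs $(u,e)$, so these sets can be chosen disjoint.

Join the unused stubs of each $v\in B$ to distinct vertices of $A$ not yet joined to $v$. If $v\in B_{u,e}$, send an $\bar e$-stub to $u$. The degrees in $B$ are now as prescribed. Each $u\in A$ has the prescribed degree for every finite label, and degree $\infty$ for every infinite label. The latter change is harmless because those labels are open.

Give every remaining pair in $A\times B$ the label $f$ supplied by (P4). This is harmless in $A$, since $f$ is open. At $v\in B$, it adds a multiple of $Q$ to the degree of the loose label $\bar f$, by (P3). This is harmless too.

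**Step 3c: both classes are infinite.** Again all finite labels have been realised.

Suppose $e$ is infinite but only finitely many vertices have $e$-stubs. Then one of them has infinitely many, so $e$ is open. We may therefore give an extra $e$-stub to every vertex of its source class. After doing so, every infinite label has stubs at infinitely many vertices.

Order $A\cup B$ in type $\omega$. List all unused stubs and all pairs between $A$ and $B$ in a single sequence of tasks. At each stage only finitely many pairs will have been labelled. Call a vertex *fresh* if it meets none of them.

- **An $e$-stub at $u$ that is still unused.** Choose a fresh $v\ne u$ with an $\bar e$-stub. Label $(u,v)$ by $e$, using both stubs.
- **A pair $\{u,v\}$ that is still unlabelled, with $u$ earlier than $v$.** By (P4), choose an open label $f$ from the class of $u$ to that of $v$, with $\bar f$ loose. Put $u_1=u$, and choose distinct fresh vertices $u_2,\dots,u_P\notin\{u,v\}$ in the class of $u$. Label every $(u_i,v)$ by $f$, using no stubs.

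In the limit, every pair is labelled and every stub is used. The additional edges at a vertex are of two kinds: edges with an open label, and batches of $P$ edges with one loose label. A vertex receives at most one batch for each earlier vertex, hence finitely many batches. So all additions are harmless. ∎

## 5. Proof of Theorem 1

**Proposition 7.** There is a nondeterministic procedure, running in time polynomial in the size of a degree system, that outputs a set $I\subseteq\Pi$ and a system of linear inequalities over $\mathbb N$. The variables include $n_\pi$ for each $\pi\notin I$. The type counts of models are exactly the vectors obtained from some run and some solution by putting $n_\pi=\infty$ for $\pi\in I$.

*Proof.* By Propositions 5 and 6, it suffices to describe pre-models with at most $T(|\Pi|+2L)$ kings.

Guess the kings, their types, and the labels between them. For each type $\pi$, guess whether the number $m_\pi$ of its non-kings is zero, positive and finite, or infinite. In the second case, also guess its residue modulo $Q$. Check (P4).

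*Records.* Suppose $m_\pi$ is guessed to be non-zero. A *record* for $\pi$ lists a label towards each king, followed by a value $\rho(e)\in\{0,\dots,D,\infty\}$ for each label $e$ with source $\pi$. These labels are grouped by target. We require that a vertex with these labels towards kings, and with $d_v=\rho$, satisfy (P1) and (P3).

The requirements can be checked in one pass through the list. For each counter, remember its running sum (rejecting above $K$), its residue, or whether $\infty$ has occurred, according to its requirement. For (P3), also remember the running sum modulo $Q$ for the current target.

There are at most $(K+P+1)^\kappa Q$ states per position. So the records are the source-to-sink paths of an acyclic network of polynomial size, in which each arc chooses one entry.

*Flows.* Give each arc $a$ a variable $f_a\in\mathbb N_\infty$, and require conservation at every node other than the source and sink. Every countable multiset of records gives such a flow.

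Conversely, every such flow arises from a countable multiset of records. While some arc has finite positive flow, extend it to a source-to-sink path of positive arcs and subtract 1 along the path, with $\infty-1=\infty$. This preserves conservation and terminates. Each remaining positive arc lies on a source-to-sink path of infinite arcs. Take each such path infinitely often.

Let $m_\pi$ be the value of the flow.

*Constraints.* For each label $e$, introduce a variable $z_e\in\mathbb N_\infty$ counting extra packs of $Q$ stubs. Require $z_e=0$ if $e$ is tight or its source has no class. Require $z_e<\infty$ if that class is finite. Put
$$t_e=Qz_e+\sum_a\rho_af_a,$$
where $a$ ranges over the arcs choosing a value $\rho_a$ for $e$.

Impose (P2), the guesses about the $m_\pi$, and the validity of each king's profile. Each degree of a king is a constant plus a sum of flow variables. Let $n_\pi$ be $m_\pi$ plus the number of kings of type $\pi$.

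A pre-model gives a solution: reduce its finite loose entries modulo $Q$, and let $z_e$ count the packs removed. Conversely, given a solution, create one vertex for each record in a decomposition of the flows. If $z_e$ is finite, add all its packs to one vertex. If it is infinite, add one pack to every vertex of the infinite source class. These changes preserve (P1) and (P3), so the result is a pre-model.

*Removing $\infty$.* Guess for each variable whether it is zero, positive and finite, or infinite. This determines $I$. Every term is now either known to be infinite or an ordinary linear term, so conditions involving infinite terms can be decided immediately. Resolve the disjunctions in (P2) by guessing, and express congruences using extra variables. ∎

*Proof of Theorem 1.* Guess $g$, apply Lemma 3, and run the procedure of Proposition 7. For finite satisfiability, require $I=\emptyset$. Once $I$ is fixed, each condition in $\Gamma$ is either decided or an ordinary linear inequality. Add these conditions.

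The result is an integer program of size $2^{O(n^2)}$. A feasible integer program has a solution whose bit length is polynomial in the size of the program [13]. Guessing such a solution gives both NEXPTIME bounds and statement 1. The lower bound for logics containing $\mathcal N^2$ is [1, Theorem 3 and Lemma 5].

For statement 2, take the runs with $I=\emptyset$. Add variables for the required sizes, which are sums of type counts, in fixed positions. Pad all the programs to common dimensions and bit length, and let rejecting runs output an infeasible program.

A Boolean circuit of size $2^{O(n^2)}$ computes the bits of the coefficients from the guessed bits. Describe this circuit using variables restricted to $\{0,1\}$. The product $w$ of a bit $b$ and a variable $z$ is defined by $(b=0\wedge w=0)\vee(b=1\wedge w=z)$. Thus one existential Presburger formula of size $2^{O(n^2)}$ describes all runs and their solutions. ∎

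## 6. Proof of Theorem 2

### Membership in EXPTIME

Tobies [8, Corollary 4.8] proved that consistency of finite sets of cardinality restrictions on $\mathcal{ALCQ}$-concepts is in EXPTIME under unary coding. These concepts are built from nouns using Boolean operations and "has at least $d$ $r$-successors in $C$". A cardinality restriction says that a concept has at least, or at most, $c$ instances. Every $\mathcal N^2$-sentence is such a restriction.

### EXPTIME-hardness of $\mathcal N^2_2$

We use "some $p$ is $q$", "every $p$ is $q$", "no $p$ is $q$", "at most one $p$ is not $q$", and two relational forms:

- "every $p$ sees some $q$", for $\exists_{\le0}x\,(p(x)\wedge\exists_{\le0}y\,(q(y)\wedge r(x,y)))$;
- "every $p$ sees at most one $q$", for $\exists_{\le0}x\,(p(x)\wedge\exists_{\ge2}y\,(q(y)\wedge r(x,y)))$.

All are in $\mathcal N^2_2$, and the only verb is $r$.

EXPTIME equals alternating polynomial space [14]. Fix an alternating polynomial-space machine and an input. We may assume that all computations halt and that every non-halting configuration has two transitions, numbered 0 and 1.

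Identify a configuration with its set of true *atoms*. These have the forms "cell $h$ holds $\sigma$" and "the head is at $h$, in state $s$, reading $\sigma$". A *move* $a=(i,j)\in\{0,1\}^2$ applies transition $i$ in a universal state and transition $j$ in an existential state.

Given the move, the head atom and the contents of one cell determine the next atoms about that cell. So there is a polynomial-size set $R_a$ of rules $p,p'\to q$ such that
$$a(S)=\{q:(p,p'\to q)\in R_a,\ p,p'\in S\}$$
is the $a$-successor of each non-halting configuration $S$, and is empty for halting $S$. We treat the four sets $R_a$ as disjoint.

Use the atoms as nouns, together with new nouns $\mathit{init}$, $\ell$ ("live"), $s_a$, $n_i$, $u_\rho$ and $m_\rho$. Let $\Phi$ consist of the following sentences.

1. Some $\mathit{init}$ is $\ell$. Every $\mathit{init}$ is $p$, for each atom $p$ of the initial configuration. No $\ell$ is $p$, for each head atom $p$ with a rejecting state.
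2. For each move $a=(i,j)$: every $\ell$ sees some $s_a$; at most one $s_a$ is not $\ell$; some $s_a$ is $n_i$.
3. For each $i$: no $s_{i0}$ is $s_{i1}$; no $n_i$ is $\ell$; every $\ell$ sees at most one $n_i$.
4. For each $\rho=(p,p'\to q)\in R_a$: every $p$ sees some $u_\rho$; every $p'$ sees at most one $m_\rho$; every $u_\rho$ is $q$; every $u_\rho$ is $m_\rho$; every $s_a$ is $m_\rho$.

*If $\Phi$ has a model, the machine accepts.* Say that an element *carries* $S$ if it is live and satisfies all atoms of $S$. Suppose $x$ carries $S$, and fix $i$.

By groups 2 and 3, $x$ sees distinct elements $y_0,y_1$ satisfying $s_{i0},s_{i1}$ respectively. Each $s_{ij}$ has exactly one non-live instance, and that instance satisfies $n_i$. Since $x$ sees at most one $n_i$, some $y_j$ is live. Put $a=(i,j)$.

Let $\rho\in R_a$ have both premises in $S$. By group 4, $x$ sees an instance of $u_\rho$. That instance equals $y_j$, because both satisfy $m_\rho$. So $y_j$ satisfies the conclusion of $\rho$. Hence $y_j$ carries $a(S)$.

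No rejecting halting configuration is carried. By induction on the height of the computation tree, every reachable configuration that is carried is accepting. Group 1 ensures that the initial configuration is carried.

*If the machine accepts, $\Phi$ has a model.* Let $W$ consist of $\emptyset$ and the reachable configurations from which the machine accepts. For each $S\in W$ and each $i$, choose $j(S,i)$ so that the move $(i,j(S,i))$ takes $S$ into $W$. For a set $S$ of atoms, put
$$[a,S]=S\cup\{s_a\}\cup\{m_\rho:\rho\in R_a\}\cup\{u_\rho:\rho\in R_a\text{ has its conclusion in }S\}.$$
Take the following elements, each satisfying exactly the nouns listed:

- a root, with $\mathit{init}$, $\ell$ and the atoms of the initial configuration;
- $v_{a,S}$ for each move $a$ and each $S\in W$, with $[a,S]$ and $\ell$;
- $w_a$ for each move $a=(i,j)$, with $[a,\text{all atoms}]$ and $n_i$;
- $z_\rho$ for each rule $\rho$, with $u_\rho$, $m_\rho$ and the conclusion of $\rho$.

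A non-live element sees exactly the elements $z_\rho$. A live element with atom set $S$ sees exactly the following:

- for each move $a=(i,j)$, one *$a$-child*, which is $v_{a,a(S)}$ if $j=j(S,i)$ and $w_a$ otherwise;
- each $z_\rho$ for which the second premise of $\rho$ is not in $S$.

Groups 1–3 and the inclusions in group 4 hold by construction. A non-live element sees exactly one $m_\rho$, and it is a $u_\rho$.

Now take a live element with atom set $S$ and a rule $\rho=(p,p'\to q)\in R_a$. If $p'\notin S$, the element sees $z_\rho$, and the upper bound does not apply to it. If $p'\in S$, its $a$-child is the only $m_\rho$ it sees. If also $p\in S$, then $q\in a(S)$, so that child satisfies $u_\rho$. Thus group 4 holds, and part 1 is proved.

### NP-completeness of $\mathcal N^2_1$

*Hardness.* The reduction from 3-colourability in [1, Lemma 1] uses just one sentence with a subscript above 1, namely "at most 3 $p$ are $p$". In the manner of [9], replace it by "at most one $p$ is not $p'$", "at most one $p'$ is not $p''$" and "at most one $p''$ is $p''$", where $p',p''$ are new. This preserves satisfiability in both directions.

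*Membership.* Let $\mathfrak A$ be a model of $\Phi\subseteq\mathcal N^2_1$. We construct a model of polynomial size.

Let $X_0$ contain one arbitrary element, a witness for every sentence $\exists_{\ge1}x\,\psi$ of $\Phi$, and every element satisfying the body of an "at most" sentence of $\Phi$. Extend it to $X$ as follows. For each $a\in X_0$, verb $r$ and noun $q$, add two $r$-successors of $a$ in $q^{\mathfrak A}$, or all of them if there are fewer.

For each noun $q$ with $q^{\mathfrak A}\setminus X\ne\emptyset$, choose $a_q$ in this set and create two new elements $q_1,q_2$. They satisfy exactly the nouns $p$ with $q^{\mathfrak A}\setminus X\subseteq p^{\mathfrak A}$. The new domain consists of these elements and $X$, whose elements keep their nouns.

Put $b^*=b$ for $b\in X$, and $q_1^*=q_2^*=a_q$. Every noun true of $b$ is true of $b^*$.

Elements of $X_0$ keep just their successors in $X$. For any other element $b$, its $r$-successors are

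- the $r$-successors of $b^*$ in $X$, and
- $q_1$ and $q_2$, for each $q$ such that $b^*$ has an $r$-successor in $q^{\mathfrak A}\setminus X$.

On $X_0$, all successor counts truncated at 2 are unchanged. So the bodies of all sentences keep their truth values there. It remains to show that each $b\notin X_0$ falsifies the body of every "at most" sentence, as $b^*$ does in $\mathfrak A$.

For a body $p\wedge q$, this holds because every noun true of $b$ is true of $b^*$. For a body $p\wedge\neg q$, it holds because $p^{\mathfrak A}\setminus X_0\subseteq q^{\mathfrak A}$.

For a relational body with subject $p$, suppose that $b$ satisfies $p$. Then so does $b^*$. The failure of the body at $b^*$ says that its number of $r$-successors in $q$ is zero, at least one, or at least two.

The value zero passes to $b$. Indeed, a new successor $q'_i$ satisfying $q$ would come from a successor of $b^*$ in $(q')^{\mathfrak A}\setminus X\subseteq q^{\mathfrak A}$.

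The two lower bounds also pass to $b$. Either all $r$-successors of $b^*$ in $q^{\mathfrak A}$ lie in $X$ and are kept, or $b$ has both $q_1$ and $q_2$ as successors.

So $\Phi$ has a model of polynomial size, which can be guessed and checked in polynomial time. ∎

## References

1. I. Pratt-Hartmann. On the complexity of the numerically definite syllogistic and related fragments. arXiv:cs/0701039, whose numbering we use. Journal version: *Bull. Symbolic Logic* 14 (2008).
2. I. Pratt-Hartmann. Complexity of the two-variable fragment with counting quantifiers. *J. Logic Lang. Inform.* 14 (2005), 369–395.
3. M. Benedikt, E. V. Kostylev, T. Tan. Two variable logic with ultimately periodic counting. *SIAM J. Comput.* 53(4) (2024). arXiv:2006.01193.
4. S. Rudolph. Presburger concept cardinality constraints in very expressive description logics. In *Description Logic, Theory Combination, and All That*, Springer, 2019.
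5. M. Benedikt, C.-H. Lu, T. Tan. Analysis of logics with arithmetic. arXiv:2508.03574.
6. M. Benedikt, C.-H. Lu, A. Perry, T. Tan. Deciding two-variable logic with global and local Presburger quantification. arXiv:2610.39108.
7. E. Grädel, M. Otto, E. Rosen. Undecidability results on two-variable logics. *Arch. Math. Logic* 38 (1999).
8. S. Tobies. The complexity of reasoning with cardinality restrictions and nominals in expressive description logics. *J. Artificial Intelligence Res.* 12 (2000). arXiv:1106.0239.
9. I. Pratt-Hartmann. The syllogistic with unity. *J. Philos. Logic* 42 (2013). arXiv:1110.2317.
10. E. Grädel, P. Kolaitis, M. Vardi. On the decision problem for two-variable first-order logic. *Bull. Symbolic Logic* 3 (1997), 53–69.
11. E. Kopczyński, T. Tan. Regular graphs and the spectra of two-variable logic with counting. *SIAM J. Comput.* 44 (2015).
12. H. Seidl, T. Schwentick, A. Muscholl, P. Habermehl. Counting in trees for free. *ICALP* 2004.
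13. C. H. Papadimitriou. On the complexity of integer programming. *J. ACM* 28 (1981).
14. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *J. ACM* 28 (1981).
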